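\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Algebraicity of Horn hypergeometric series with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a Horn series, in any number of variables and with arbitrary complex parameters, to be algebraic. This removes the non-resonance hypothesis from Bod's determination of the algebraic Appell-Lauricella and Horn functions, and extends the one-variable theorem of F\"urnsinn and Yurkevich. For the Lauricella functions $F_A$, $F_B$ and $F_D$ we solve the condition and list all algebraic cases.
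\end{abstract}

\section{Algebraic hypergeometric series}

\subsection{Introduction}

A Horn series is a series $\sum c(m)x^m$ in $d$ variables whose coefficients are quotients of products of Pochhammer symbols $(\gamma)_{\ell(m)}$, with $\gamma\in\C$ and $\ell$ an integral linear form. The first example is the Gauss function
\[
F(a,b,c|x)=\sum_{m\ge0}\frac{(a)_m(b)_m}{(c)_m\,m!}x^m .
\]
Others are the functions ${}_{p+1}F_p$, the Appell functions $F_1,\dots,F_4$, the Horn functions $G_1,\dots,H_7$, and the Lauricella functions $F_A,F_B,F_C,F_D$.

The question of when such a series is algebraic was answered by Schwarz \cite{Sch} for the Gauss function. For irreducible equations it was answered by Beukers and Heckman \cite{BH} for ${}_{p+1}F_p$, by Sasaki \cite{Sa} and Beazley Cohen and Wolfart \cite{CW} for $F_D$, and by Kato \cite{K4,K2} for $F_4$ and $F_2$. Beukers \cite{Be} found a criterion for non-resonant GKZ systems attached to saturated configurations. With it, Bod \cite{Bod} listed all non-resonant algebraic Appell-Lauricella and Horn functions, and later treated planar configurations \cite{Bod2}. Goto \cite{Go} described the finite irreducible monodromy groups of $F_C$.

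Resonant parameters need other methods. The series may then be algebraic although its system has transcendental solutions, and the answer depends on the parameters themselves, not just on their classes modulo $\Z$. In one variable, Rodriguez-Villegas \cite{RV} settled the case of factorial ratios, and F\"urnsinn and Yurkevich \cite{FY} the general case. In several variables we know only of partial results. These concern some reducible Appell functions \cite{CW}, rational series in two variables \cite{CDR}, and a sufficient condition of Adolphson and Sperber \cite{AS1} in terms of Newton polytopes.

In this paper we decide the question for every Horn series (Theorem~\ref{thm:main}), with no assumption of non-resonance, saturation or rationality. In Section~\ref{sec:laur} we use this to complete Bod's lists for $F_A$, $F_B$ and $F_D$. For $F_C$ we reduce the criterion to explicit inequalities. We do not tabulate their solutions, nor those for the $G$ and $H$ functions.

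Several ingredients of the proof come from earlier work. The computation of denominators follows Landau \cite{La} and Christol \cite{Ch}; see \cite{AS2} for several variables. Bounding the logarithms of a diagonal by the monodromy theorem is the method of Harder and Kramer-Miller \cite{HK}. Proposition~\ref{prop:finite} is a version with characters of the main result of \cite{AS1}. That Andr\'e's theorem on primitives bears on integer shifts of parameters was noted in \cite{FY}. The main new step is an induction over the faces of the support, which leads from the pure part of the cohomology back to the series itself.

\subsection{The criterion}

Let $\N=\{0,1,2,\dots\}$. For $n<0$ put $(\gamma)_n=1/((\gamma-1)\cdots(\gamma+n))$. Then $1/(b)_n=(-1)^n(1-b)_{-n}$. So, after changing signs of variables, we may move every symbol to the numerator. In particular $1/m_j!$ becomes $(0)_{-m_j}$.

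\begin{defn}\label{def:horn}
Let $\ell_1,\dots,\ell_N:\Z^d\to\Z$ be non-zero linear forms and $\gamma_1,\dots,\gamma_N\in\C$. Put $I_+=\{i\mid\gamma_i\in\Z_{>0}\}$, $I_-=\{i\mid\gamma_i\in\Z_{\le0}\}$, $I=I_+\cup I_-$, and
\begin{align*}
S&=\{m\in\Z^d\mid \gamma_i+\ell_i(m)>0\ (i\in I_+),\ \ \gamma_i+\ell_i(m)\le0\ (i\in I_-)\},\\
\cone&=\{y\in\R^d\mid \ell_i(y)\ge0\ (i\in I_+),\ \ \ell_i(y)\le0\ (i\in I_-)\}.
\end{align*}
Assume that the $\ell_i$ with $i\in I$ generate $\mathrm{Hom}(\Z^d,\Z)$; then $\cone$ contains no line. The associated \emph{Horn series} is
\[
F(x)=\sum_{m\in S}c(m)x^m,\qquad c(m)=\prod_{i=1}^N(\gamma_i)_{\ell_i(m)} .
\]
It is \emph{non-terminating} if $\dim\cone=d$.
\end{defn}

The set $S$ consists of the $m$ for which all the symbols are finite and non-zero. A classical Horn series contains the factors $1/m_j!$, so it has this form whenever none of its terms has a pole.

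Throughout, $k$ runs over $\widehat\Z^\times$, which acts on $\Q/\Z$. In any formula one may think of $k$ as an integer prime to all denominators that occur. We write $\{\cdot\}$ for the fractional part.

\begin{defn}
For $w\in\Q$ and $\mu\in\Q^d$ put
\[
\br{w}_k=\begin{cases}\{kw\}&w\notin\Z,\\ 1&w\in\Z_{>0},\\ 0&w\in\Z_{\le0},\end{cases}
\qquad\qquad h_k(\mu)=\sum_{i:\ \gamma_i\in\Q}\br{\gamma_i+\ell_i(\mu)}_k .
\]
For a face $\Phi$ of $\cone$, possibly $\cone$ itself, put
\[
\kappa(\Phi)=\#\{i\in I_-\mid \ell_i|_\Phi\ne0\}-\#\{i\in I_+\mid\ell_i|_\Phi\neq0\}.
\]
\end{defn}

\begin{thm}\label{thm:main}
A non-terminating Horn series is algebraic over $\C(x)$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)] $\ell_1+\dots+\ell_N=0$.
\item[(b)] For each primitive form $\ell$, the product of the $(\gamma_i)_{\ell_i(m)}$ with $\gamma_i\notin\Q$ and $\ell_i\in\Z\ell$ equals $\lambda^{\ell(m)}P(\ell(m))$, where $\lambda\in\Q^\times$ and $P$ is a polynomial without rational roots.
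\item[(c)] $h_k(\mu)\ge h_k(0)$ for all $k$ and all $\mu\in\Q^d$.
\item[(d)] $\kappa(\Phi)\le\dim\Phi$ for every face $\Phi$ of $\cone$.
\end{itemize}
\end{thm}

A terminating series splits into finitely many non-terminating series in fewer variables, and it is algebraic exactly when all of them are (Lemma~\ref{lem:pieces}). Condition (c) is decidable (Remark~\ref{rmk:finite}). So the theorem covers all Horn series.

\begin{rmk}
Let $c(m)=\prod p_i(m)!/\prod q_j(m)!$ on $\N^d$, where the forms $p_i,q_j$ have non-negative coefficients and $\sum p_i=\sum q_j$. By Proposition~\ref{prop:denom} and Landau's criterion, (c) says that all $c(m)$ are integers. Condition (d) says that, after setting all but $e$ of the $m_j$ equal to zero, the denominator has at most $e$ more non-constant factorials than the numerator. For $d=1$ this is the theorem of \cite{RV}. The proper faces matter: the integers $(3m)!\,(3n)!/(m!\,n!\,(m+n)!^2)$ have $\kappa(\cone)=2$, but they violate (d) on the axes.
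\end{rmk}

\subsection{Some general theory}

Fix a real linear form $\psi$ that is injective on $\Q^d$ and positive on $\cone\setminus\{0\}$. For a ring $R$, let $\Ser_R$ be the ring of series $\sum b_mx^m$ with coefficients in $R$, with exponents in $\frac1n\Z^d$ for some $n$, and with finitely many terms in each half-space $\psi(m)\le T$. For $\mathbb K=\Qb$ or $\C$, let $\B_{\mathbb K}$ be the union of the $\Ser_R$ over all finitely generated subrings $R\subset\mathbb K$.

\begin{lem}\label{lem:closed}
$\B_{\mathbb K}$ is an algebraically closed field. In particular, the coefficients of an algebraic element of $\Ser_\C$ lie in a finitely generated ring (Eisenstein's theorem).
\end{lem}

\begin{proof}
To invert a series it suffices to invert its $\psi$-leading coefficient, so $\B_{\mathbb K}$ is a field, valued by $\psi$. Newton's iteration from a simple residual root requires only that this root and the inverse of one derivative be adjoined to $R$. Hence the field is henselian. Its value group is divisible, and its residue field is algebraically closed of characteristic $0$. Such a field is algebraically closed.
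\end{proof}

We write $\B=\B_{\Qb}$, $K=\Qb(x)$, and $\Kb$ for the algebraic closure of $K$ in $\B$. Put $\theta_j=x_j\partial/\partial x_j$. For a series $G$ and $E\subset\R^d$, let $G|_E$ be the sum of the terms with exponent in $E$.

\begin{lem}\label{lem:slice}
Let $G\in\Ser_\C$ be algebraic with integral exponents. Let $\ell$ be an integral linear form that is bounded on one side on the support of $G$. Then $G|_{\ell=j}$ is algebraic for every $j$.
\end{lem}

\begin{proof}
Say $\ell$ is bounded below. The terms of lowest $\ell$-degree in a polynomial equation for $G$ give a non-trivial equation for the lowest slice of $G$. Subtract that slice and repeat.
\end{proof}

For $m_0\in S$ and a face $\Phi$ of $\cone$, we call $F|_{m_0+\R\Phi}$ a \emph{piece} of $F$ along $\Phi$. Since $(\gamma)_{n+n'}=(\gamma)_n(\gamma+n)_{n'}$, it is $c(m_0)x^{m_0}$ times a non-terminating Horn series on the lattice $\Z^d\cap\R\Phi$. That series has cone $\Phi$, forms $\ell_i|_{\R\Phi}$ (zero forms being discarded) and parameters $\gamma_i+\ell_i(m_0)$. On the faces of $\Phi$ it has the same function $\kappa$ as $F$.

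\begin{lem}\label{lem:pieces}
(i) If $F$ is algebraic, then so are all its pieces.

(ii) Let $J\subset I$, and let $E$ be an affine subspace given by fixing the values of the $\ell_i$, $i\in J$. Then $F|_E$ is a finite sum of pieces along the face $\Phi=\cone\cap\bigcap_{i\in J}\ker\ell_i$. In particular, $F$ is a finite sum of pieces along $\cone$.
\end{lem}

\begin{proof}
(i) The space $\R\Phi$ is cut out by the $\ell_i$, $i\in I$, that vanish on $\Phi$. Each of these is bounded on one side on $S$, so Lemma~\ref{lem:slice} applies repeatedly.

(ii) The set $S\cap E$ consists of the lattice points of a polyhedron with recession cone $\Phi$. It is therefore finite modulo $\R\Phi$.
\end{proof}

We use three results from the literature.

\begin{thm}[{monodromy theorem, \cite[Theorem 14.3]{Ka}}]\label{thm:katz}
For a smooth family of complex varieties, not necessarily proper, over a curve, the Gauss-Manin connection on $H^i$ has regular singularities. Its local monodromies are quasi-unipotent, with Jordan blocks of size at most $i+1$.
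\end{thm}

\begin{thm}[{Andr\'e \cite{An}, Bost \cite[Theorem 2.9]{Bo}}]\label{thm:andre}
Consider a connection on a smooth curve over a number field, with solvable differential Galois group. If its $p$-curvature vanishes for almost all primes, then this group is finite.
\end{thm}

For the third, let $\Lambda$ be a lattice of rank $r\ge3$ with a homomorphism $\deg:\Lambda\to\Z$. Let $\A=(\va_i)$ be a finite family of elements of degree $1$ spanning $\Lambda\otimes\R$, and let $C(\A)$ be the cone it generates. Let $T$ be the torus with character group $\ker(\deg)$, and $dt/t$ its invariant volume form. Suppose that $f=\sum z_it^{\va_i}$ is non-degenerate with respect to the convex hull of $\A$, as it is for generic $z$. On $U=T\setminus\{f=0\}$ define
\[
\omega_v=(\deg v-1)!\,\frac{t^v}{f^{\deg v}}\,\frac{dt}{t}\qquad(v\in\Lambda,\ \deg v\ge1).
\]

\begin{thm}[{Batyrev \cite[\S\S7--9]{Ba}}]\label{thm:batyrev}
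$W=W_rH^{r-1}(U)$ is a polarizable Hodge structure of weight $r$. It contains the class of $\omega_v$ for every $v$ in the interior of $C(\A)$, and $\mathrm{Gr}_F^{r-j}W$ is spanned by those of these classes that have $\deg v=j$.
\end{thm}

\section{Proof of the criterion}

In this section $F$ is non-terminating.

\subsection{Denominators}\label{sec:denom}

In this subsection we assume that (a) holds and that all $\gamma_i$ are rational, with common denominator $D$. Let $q$ be a power of a large prime $p$, and let $kq\equiv1\pmod D$. Then $R_i=q\br{\gamma_i}_k-\gamma_i$ is the integer in $[0,q)$ congruent to $-\gamma_i$ modulo $q$. So the function $n\mapsto\lceil(n-R_i)/q\rceil$ vanishes at $0$, and it increases by one from $n$ to $n+1$ exactly when $q$ divides $\gamma_i+n$. It follows that, for $m\in S$,
\begin{equation}\label{eq:val}
v_p(c(m))=\sum_{j\ge1}\delta_{p^j}(m),\qquad
\delta_q(m)=\sum_{i=1}^N\Big\lceil\frac{\gamma_i+\ell_i(m)}{q}-\br{\gamma_i}_k\Big\rceil .
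\end{equation}

\begin{lem}\label{lem:delta}
Let $n$ be a multiple of $D$, and let $kq\equiv1\pmod n$. Let $m\in\Z^d$, $y\in\frac1n\Z^d$ and $\mu=m-qy$. If $|\gamma_i+\ell_i(\mu)|<q/n$ for all $i$, then $\delta_q(m)=h_k(\mu)-h_k(0)$.
\end{lem}

\begin{proof}
The $i$th term of $\delta_q(m)$ is $\lceil z+w/q\rceil$, where $z=\ell_i(y)-\br{\gamma_i}_k$ and $w=\gamma_i+\ell_i(\mu)$ lie in $\frac1n\Z$. Since $qz+w\in\Z$, we have $z\equiv-kw\pmod\Z$. As $|w/q|<1/n$, the term equals $z+\br w_k$. Sum over $i$ and use (a).
\end{proof}

\begin{prop}\label{prop:denom}
If (c) holds, then all $c(m)$ lie in $\Z[1/M]$ for some $M$. If $h_k(\mu)<h_k(0)$, then for infinitely many primes $p$ there is an $m\in S$ with $m\equiv\mu\pmod p$ and $v_p(c(m))<0$.
\end{prop}

\begin{proof}
Take an integer $B\ge2D\max_i\|\ell_i\|_1$. Given $m$ and $q$, Dirichlet's approximation theorem yields $n'\le B^d$ and $y\in\frac1{n'}\Z^d$ with $\|m/q-y\|_\infty\le1/(n'B)$. If $p$ exceeds a bound independent of $m$, then Lemma~\ref{lem:delta} applies with $n=n'D$. So (c) gives $\delta_q(m)\ge0$, and the first claim follows from \eqref{eq:val}.

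For the second, let $n$ be a common denominator of $\gamma$ and $\mu$. Choose $y\equiv-k\mu\pmod{\Z^d}$ in the interior of $\cone$. For large primes $p$ with $kp\equiv1\pmod n$, the point $m=py+\mu$ lies in $S$, and $\delta_p(m)=h_k(\mu)-h_k(0)<0$. For $q=p^j$ with $j\ge2$, the lemma applies to $m$ with $y=0$. It gives $\delta_q(m)=0$, because every $h_{k'}$ is constant on $S$.
\end{proof}

\begin{rmk}\label{rmk:finite}
The proof shows that it suffices to check (c) for $\mu$ with denominator at most $B^dD$. The value $h_k(\mu)$ then depends only on finitely many residue classes of $k$ and $\mu$, and on which of the integers among the $\gamma_i+\ell_i(\mu)$ are positive. Whether a given sign pattern occurs is a problem of integer linear programming.
\end{rmk}

Often far fewer points are needed.

\begin{lem}\label{lem:vertices}
Suppose that, for each $j$, every $\ell_i$ either equals $-m_j$ or has a non-negative coefficient at $m_j$. Then it suffices to check (c) at the points $\mu$ with $\mu_j\in\{\gamma_i\mid\ell_i=-m_j\}$ for all $j$.
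\end{lem}

\begin{proof}
Fix $k$ and $\mu$, and take a large prime $p$ inverse to $k$ modulo all denominators involved. By Lemma~\ref{lem:delta}, $\delta_p(m)=h_k(\mu)-h_k(0)$ whenever $m\equiv\mu\pmod p$, and the same holds for each of the listed points. Lowering $m_j$ by one cannot increase $\delta_p(m)$, unless $m_j\equiv\gamma_i\pmod p$ for some $i$ with $\ell_i=-m_j$. Lower each coordinate in turn until this happens.
\end{proof}

\subsection{Necessity}

Suppose that $F$ is algebraic. Choose a primitive $w\in\Z^d$ in the interior of $\cone$ such that all $\ell_i(w)\neq0$, and such that
\begin{equation}\label{eq:generic}
\gamma_i/\ell_i(w)-\gamma_j/\ell_j(w)\notin\Q\quad\text{if $\gamma_i,\gamma_j\notin\Q$ and $\ell_i,\ell_j$ are not proportional.}
\end{equation}
For a given pair $i,j$, condition \eqref{eq:generic} fails for at most one rational value of $\ell_j(w)/\ell_i(w)$. So only finitely many hyperplanes are excluded. Let $L$ be the minimal differential operator of the diagonal $f(y)=\sum_{tw\in S}c(tw)y^t$.

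\begin{lem}\label{lem:period}
The operator $L$ exists and has regular singularities. Its local monodromies are quasi-unipotent, with Jordan blocks of size at most $d$.
\end{lem}

\begin{proof}
The set $S$ lies in a translate of a unimodular cone, and algebraic power series converge. So $F$ is holomorphic on a non-empty open Reinhardt domain. In coordinates with $w=(1,0,\dots,0)$ we have
\[
f(x_1)=\frac1{(2\pi i)^{d-1}}\oint F\,\frac{dx_2}{x_2}\cdots\frac{dx_d}{x_d}.
\]
Normalize $(\C^\times)^d$ in the field $\C(x,F)$, and let $X$ be the open set where the projection is \'etale and $F$ is regular. The holomorphic branch $F$ lifts the torus of integration to $X$. Thus $f$ is a period of the smooth family $x_1:X\to\C^\times$ of relative dimension $d-1$. The differential module generated by $f$ is then a subquotient of $H^{d-1}$ of this family, and Theorem~\ref{thm:katz} applies.
\end{proof}

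Write $L=\sum_{j=0}^ny^jL_j(y\frac{d}{dy})$ with $L_0,L_n\ne0$. By the lemma, the indicial polynomials $L_0$ and $L_n$ have only rational roots, and both have degree $\max_j\deg L_j$. For $t\in\N$ we have $c(tw)=u(t)$, where
\[
u(s)=\mathrm{const}\cdot e^{\pi i\nu s}\prod_{\ell_i(w)>0}\Gamma(\gamma_i+\ell_i(w)s)\Big/\prod_{\ell_i(w)<0}\Gamma(1-\gamma_i-\ell_i(w)s)
\]
for some $\nu\in\Z$. Since $u(s-1)/u(s)$ is rational, the recurrence given by $Lf=0$ is an identity of meromorphic functions:
\begin{equation}\label{eq:rec}
\sum_{j=0}^nL_j(s-j)\,u(s-j)=0 .
\end{equation}

\begin{prop}\label{prop:nec}
If $F$ is algebraic, then (a)--(d) hold.
\end{prop}

\begin{proof}
(a) Put $\delta=\sum\ell_i(w)$. The rational function $u(s-j)/u(s)$ has degree $-j\delta$. If $\delta\ne0$, then the term $j=0$ or the term $j=n$ of \eqref{eq:rec} dominates all others as $s\to+\infty$, which is impossible. So $\sum\ell_i$ vanishes on a Zariski dense set of $w$.

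(b) The function $u$ has no zeros or poles for large $\mathrm{Re}\,s$. Running \eqref{eq:rec} to the left shows that it has no poles outside $\Q$. Running it to the right shows that it cannot vanish at $n$ consecutive points of a class $s_0+\Z$ with $s_0\notin\Q$. The zeros of $u$ lie in finitely many classes, and on each class its order is eventually constant towards $-\infty$. Hence $u$ has only finitely many zeros outside $\Q$.

Now fix a primitive form $\ell$ with $\ell(w)>0$, and consider the factors of $u$ with $\gamma_i\notin\Q$ and $\ell_i\in\Z\ell$. By \eqref{eq:generic}, no other factor shares a zero or a pole with them. So their product is entire and has finitely many zeros. By Gauss's multiplication formula, this product is a constant times $\lambda^\sigma\prod\Gamma(\sigma+a)/\prod\Gamma(\sigma+b)$, where $\sigma=\ell(w)s$, $\lambda\in\Q^\times$, and all $a,b\notin\Q$. Therefore the $a$'s and $b$'s can be paired with $a-b\in\N$. This is (b).

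(c) By (b), $c(m)=\lambda^mP(m)c_0(m)$. Here $\lambda\in(\Q^\times)^d$, the polynomial $P$ has no zero in $\Q^d$, and $c_0$ is the product of the symbols with rational parameters. Comparing growth in (b) shows that the forms with irrational parameters sum to zero. So $c_0$ satisfies (a).

Suppose that $h_k(\mu)<h_k(0)$. By Lemma~\ref{lem:closed}, there is a finitely generated ring $R\subset\C$ containing all $c(m)$, the $\lambda_j^{\pm1}$, the coefficients of $P$, the inverse of the denominator of $\mu$, and $1/P(\mu)$. For the pairs $(p,m)$ of Proposition~\ref{prop:denom}, $P(m)\equiv P(\mu)$ is a unit modulo $pR$. From $P(m)c_0(m)\in R$ and $v_p(c_0(m))<0$ we get $1\in pR$. But only finitely many primes are units in $R$.

(d) By Lemma~\ref{lem:pieces}(i) it suffices to treat $\Phi=\cone$. Let $\kappa=\kappa(\cone)\geq1$. At all sufficiently negative integers, $u$ vanishes to order exactly $\kappa$. Let $e\le0$ be the least order of $u$ at an integer. By \eqref{eq:rec}, $L$ annihilates the formal sum $\sum_{t\in\Z}u(t+\varepsilon)y^{t+\varepsilon}$. The coefficient of $\varepsilon^{\kappa-1}$ in this sum lies in $\C((y))[\log y]$ and has degree $\kappa-1-e\ge\kappa-1$ in $\log y$. It converges, because $0$ is a regular singular point. So the monodromy at $0$ has a Jordan block of size at least $\kappa$, and $\kappa\le d$ by Lemma~\ref{lem:period}.
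\end{proof}

\subsection{Primitives}

\begin{lem}\label{lem:prim}
Let $G\in\B$, and let $\ell$ be a non-zero integral linear form. If $\ell(\theta)G\in\Kb$, then $\ell(\theta)G=\ell(\theta)G'$ for some $G'\in\Kb$.
\end{lem}

\begin{proof}
After a monomial change of variables and a rescaling of $\ell$, we may assume $\ell(\theta)=\theta_1$. Put $\partial=\partial/\partial x_1$ and $g=\partial G\in\Kb$. Let $\Pi(x,Y)$ be the irreducible polynomial of $g$ over $\Qb$. Let $\Delta(x)$ be the product of $x_1\cdots x_d$ with the leading coefficient and the discriminant of $\Pi$ in $Y$.

Choose a ring $R$, obtained from the integers of a number field by inverting one integer, that contains the coefficients of $G$ and $\Pi$. Arrange that the $\psi$-leading coefficient of $\Delta$ and the common denominator of the exponents of $G$ are units in $R$. Then $\mathcal O=R[x,1/\Delta][Y]/(\Pi)$ is finite \'etale over $R[x,1/\Delta]$. The map $\mathcal O\to\Ser_R$, $Y\mapsto g$, commutes with $\partial$.

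For almost all primes $\mathfrak p$ of $R$, the polynomial $\Pi$ stays irreducible modulo $\mathfrak p$, by the Bertini--Noether theorem. Then $\mathcal O/\mathfrak p\mathcal O$ is a domain, integral over $(R/\mathfrak p)[x,1/\Delta]$. The latter ring embeds in $\Ser_{R/\mathfrak p}$, and hence so does $\mathcal O/\mathfrak p\mathcal O$. If $p$ is the residue characteristic, then $\partial^p$ kills $\Ser_{R/\mathfrak p}$ on exponents with denominator prime to $p$. So $\partial^{p-1}g=\partial^pG$ lies in $\mathfrak p\mathcal O$.

Specialize $(x_2,\dots,x_d)$ to a point $\xi\in\Qb^{\,d-1}$ with $\Delta(x_1,\xi)\neq0$ as a polynomial in $x_1$. On each component of the resulting curve, the system $\partial y_1=gy_2$, $\partial y_2=0$ has unipotent Galois group. The only possibly non-zero entry of its $p$-curvature is $\pm\partial^{p-1}g$, which vanishes for almost all primes. By Theorem~\ref{thm:andre} the group is finite, hence trivial. So $g\,dx_1$ is exact on this curve.

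Over a dense open set of $\xi$, the relative de Rham cohomology of the family of curves is a vector bundle compatible with base change. The class of $g\,dx_1$ is a section that vanishes at all $\Qb$-points, so it is zero. Thus $g=\partial G'$ with $G'\in K(g)$.
\end{proof}

\begin{cor}\label{cor:horizontal}
If $G\in\B$ and $\theta_jG\in\Kb$ for all $j$, then $G\in\Kb$.
\end{cor}

\begin{proof}
By the lemma we may subtract an element of $\Kb$ and assume $\theta_1G=0$. Then $G$ is a series in $x_2,\dots,x_d$, and its derivatives are algebraic over $\Qb(x_2,\dots,x_d)$. Conclude by induction on $d$.
\end{proof}

\subsection{Finite monodromy}\label{sec:finite}

Let all $\gamma_i$ be rational. Choose $n_i\in\N$ with $\gamma_i'=\gamma_i+n_i>0$, and put
\[
E(s)=\prod_i\Gamma(\gamma_i'+\ell_i(s)).
\]
Let $\mathcal D$ be the ring of operators $Q=\sum_{j\in\Z^d}x^jQ_j(\theta)$, where the sum is finite and the $Q_j$ are polynomials over $\Qb$. Call $Q$ a \emph{relation} if $\sum_jQ_j(s-j)E(s-j)=0$ identically in $s\in\C^d$.

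\begin{prop}\label{prop:finite}
Assume (a), (c) and $\kappa(\cone)\le d$. Then there is a differential module $H$ over $K$, generated by an element $\eta$, with the following properties.
\begin{itemize}
\item[(i)] $\Kb\otimes H$ is spanned by horizontal elements.
\item[(ii)] If $Q\in\mathcal D$ and $Q\eta=0$, then $gQ$ is a relation for some non-zero $g\in\Qb[x]$.
\end{itemize}
\end{prop}

\begin{proof}
Add three indices $i$ with $\ell_i=0$, $n_i=0$ and positive non-integral rational $\gamma_i$, chosen so that $\sum\gamma_i\in\Z$. This multiplies $E$ by a non-zero constant and affects neither (c) nor $\kappa$. From now on $N$ counts these indices too, so $r=N-d\ge3$.

The $\ell_i$ generate the dual lattice, so $\Z^N/(\ell_1,\dots,\ell_N)(\Z^d)\cong\Z^r$. Let $\va_i$ be the image of the $i$th basis vector. By (a), there is a linear form $\deg$ with $\deg\va_i=1$ for all $i$. Put $\alpha=\sum\gamma_i\va_i$ and $\Lambda=\Z^r+\Z\alpha$. Then $\deg$ is integral on $\Lambda$.

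\emph{Interior points.} Let $v\in k\alpha+\Z^r$ lie in the interior of $C(\A)$. Write $v=\sum w_i\va_i$ with all $w_i>0$. By moving $(w_i)$ slightly in the directions $(\ell_i(y))$, we can make all $w_i$ rational and non-integral. Then there is a $\mu\in\Q^d$ with $w_i\equiv k(\gamma_i+\ell_i(\mu))\pmod\Z$ for all $i$. Hence
\begin{equation}\label{eq:low}
\deg v=\sum w_i\ge\sum\{w_i\}=h_k(\mu)\ge h_k(0).
\end{equation}
On the other hand,
\begin{equation}\label{eq:sum}
h_k(0)+h_{-k}(0)=N-\kappa(\cone)\ge r .
\end{equation}

\emph{The variation of Hodge structure.} Choose $p_i\in\Z^d$ with $\sum_i\ell_i(m)p_i=-m$ for all $m$. Put $z_i=x^{p_i}$ and $f=\sum z_it^{\va_i}$. Every point of $(\C^\times)^N$ is obtained from one of the points $z(x)$ by rescaling $t$. So $f$ is non-degenerate for generic $x$, and Theorem~\ref{thm:batyrev} gives a polarizable variation $W$ over a dense open set of $x$.

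The cyclic group $\mathrm{Hom}(\Lambda/\Z^r,\C^\times)$ acts on $U$, and $\omega_v$ is an eigenvector with character $v\bmod\Z^r$. Let $W_k$ be the eigenspace for $k\alpha$. Suppose that it has a non-zero part of type $(r-j,j)$. Then its complex conjugate $W_{-k}$ has a non-zero part of type $(j,r-j)$. Theorem~\ref{thm:batyrev} and \eqref{eq:low} give $j\ge h_k(0)$ and $r-j\ge h_{-k}(0)$. By \eqref{eq:sum}, $j=h_k(0)$.

So each $W_k$ has at most one Hodge type, and the polarization gives a definite invariant Hermitian form on it. The sum of the $W_k$ is defined over $\Q$, so its monodromy also preserves a lattice. This monodromy is therefore finite. Since the Gauss-Manin connection is regular, it becomes trivial on this sum over $\Kb$.

The point $u=\sum\gamma_i'\va_i$ is interior and lies in $\alpha+\Z^r$, so $\omega_u\in W_1$. Put $\rho=-\sum\gamma_i'p_i\in\Q^d$. Let $H$ be generated by $\eta=x^{-\rho}\otimes\omega_u$, in the twist of the de Rham cohomology by the rank one module $Kx^{-\rho}$. Then (i) holds.

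\emph{Relations.} The variety $U$ is affine. So the $\alpha$-eigenspace of $H^{r-1}_{\mathrm{dR}}(U/K)$ has as generators the $\omega_v$ with $v\in\alpha+\Z^r$ and $\deg v\geq1$, subject only to
\begin{equation}\label{eq:dR}
\varphi(v)\,\omega_v=\sum_i\varphi(\va_i)z_i\,\omega_{v+\va_i}\qquad(\varphi\text{ a linear form on }\Lambda).
\end{equation}
Indeed, $\varphi=\deg$ expresses the identity $f/f=1$, and the remaining equations describe the exact forms. The connection is $\theta_j\omega_v=-\sum_ip_{ij}z_i\omega_{v+\va_i}$.

For generic $s\in\C^d$, send $\omega_v$ to the formal two-sided series
\[
\sum_w\Gamma(w_1)\cdots\Gamma(w_N)\,x^{-\sum w_ip_i},
\]
where $w$ runs over the vectors with $w_i\in\gamma_i+\ell_i(s)+\Z$ and $\sum w_i\va_i=v$. Because $\Gamma(w_i+1)=w_i\Gamma(w_i)$, these series satisfy \eqref{eq:dR} and the formula for $\theta_j$. The image of $\eta$ is $\sum_{m\in\Z^d}E(s+m)x^{s+m}$. If $Q\eta=0$, then for some polynomial $g\ne0$ the element $gQ\eta$ is a combination of the equations \eqref{eq:dR} with Laurent polynomial coefficients. So $gQ$ annihilates this series, which proves (ii).
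\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nec}, it remains to show that (a)--(d) imply algebraicity. By (b), $F$ is obtained from the series with coefficients $c_0(m)$ by rescaling the variables and applying a polynomial in $\theta$. That series again satisfies (a), (c) and (d). So we may assume that all $\gamma_i$ are rational.

By Proposition~\ref{prop:denom}, (c) is then equivalent to $F\in\B$. Hence the pieces of $F$ inherit (a), (c) and (d). We use induction on $d$, the case $d=0$ being trivial. By the induction hypothesis and Lemma~\ref{lem:pieces}(ii),
\begin{equation}\label{eq:ind}
F|_V\in\Kb\quad\text{if $V$ is a non-empty intersection of hyperplanes $\ell_i=\mathrm{const}$ with $i\in I$.}
\end{equation}
With the $n_i$ of Section~\ref{sec:finite}, put $P(s)=\prod_i(\gamma_i+\ell_i(s))_{n_i}$ and $G=P(\theta)F\in\B$.

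\emph{Step 1: if $Q$ is a relation, then $QG\in\Kb$.} Dividing the defining identity by $\prod\Gamma(\gamma_i+\ell_i(s))$ gives the identity of rational functions
\begin{equation}\label{eq:rat}
\sum_jQ_j(s-j)P(s-j)\prod_i(\gamma_i+\ell_i(s))_{-\ell_i(j)}=0 .
\end{equation}
Let $B$ bound all $|\ell_i(j)|$ for the $j$ that occur in $Q$. Suppose that $m\in\Z^d$ satisfies $|\gamma_i+\ell_i(m)|>B$ for all $i\in I$. If $m\notin S$, then no $m-j$ lies in $S$. If $m\in S$, then all $m-j$ lie in $S$, and the product in \eqref{eq:rat} takes the value $c(m-j)/c(m)$ at $s=m$. In both cases the coefficient of $x^m$ in $QG$ is zero.

So $QG$ is supported on finitely many hyperplanes $\ell_i=\mathrm{const}$ with $i\in I$. Its restriction to an intersection $V$ of these is $\sum_jx^jQ_j(\theta)P(\theta)(F|_{V-j})$, which is algebraic by \eqref{eq:ind}. By inclusion and exclusion, $QG\in\Kb$.

\emph{Step 2: $G\in\Kb$.} By Step 1 and Proposition~\ref{prop:finite}(ii), the rule $Q\eta\mapsto QG$ defines a $\Kb$-linear map $\Kb\otimes H\to\B/\Kb$ that commutes with the $\theta_j$. By Corollary~\ref{cor:horizontal}, it kills all horizontal elements. By Proposition~\ref{prop:finite}(i) it is therefore zero, so $G\in\Kb$.

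\emph{Step 3: $F\in\Kb$.} The polynomial $P$ is a product of factors $\ell_i(s)+a$ with $a\in\gamma_i+\Z$. We remove them one at a time. Suppose that $G_1=P_1(\theta)F$ for a polynomial $P_1$ over $\Q$, and that $(\ell_i(\theta)+a)G_1\in\Kb$. We must show that $G_1\in\Kb$.

Apply Lemma~\ref{lem:prim} to $x^bG_1$, where $b\in\Q^d$ and $\ell_i(b)=a$. This gives $G_1=G'+G''$, with $G'\in\Kb$ and $G''$ supported on the hyperplane $V=\{\ell_i=-a\}$. Averaging over the automorphisms $x_j^{1/n}\mapsto\zeta_jx_j^{1/n}$, with $\zeta_j^n=1$, we may assume that $G'$ and $G''$ have integral exponents.

If $a\notin\Z$, then $G''=0$. If $a\in\Z$, then $i\in I$. In that case $\ell_i$ is bounded on one side on the support of $G_1$, and hence on that of $G'$. Then $G''=G_1|_V-G'|_V$ is algebraic, by \eqref{eq:ind} and Lemma~\ref{lem:slice}. In both cases $G_1\in\Kb$.
\end{proof}

\section{The Appell-Lauricella functions}\label{sec:laur}

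The number of variables is now $n$, and $|m|=m_1+\dots+m_n$. We assume throughout that no parameter lies in $\Z_{\le0}$. Then $S=\N^n$, the faces of $\cone$ correspond to subsets of the variables, and (a) holds. If instead an upper parameter lies in $\Z_{\le0}$, Lemma~\ref{lem:pieces} reduces the question to finitely many series of the same type in fewer variables.

When $k$ is fixed we omit it, and we use capitals for brackets: $A=\br a_k\in(0,1]$, $B_j=\br{b_j}_k$, and so on. Note that $\br{1-c}_k=1-C$. Replacing $k$ by $-k$ replaces $A$ by $1-A$, unless $a\in\Z$. Congruences are modulo $\Z$.

As in \cite{Bod}, $(a,b,c)$ is a \emph{Gauss triple} if $F(a,b,c|x)$ is irreducible and algebraic. This means that $a,b,c,c-a,c-b\in\Q\setminus\Z$ and that $C$ lies between $A$ and $B$ for every $k$. These triples, and the non-resonant algebraic functions mentioned below, are tabulated in \cite{Bod}.

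\subsection{The Appell $F_1$ and Lauricella $F_D$ functions}

The series $F_D(a,\mathbf b,c)$ has coefficients $\dfrac{(a)_{|m|}}{(c)_{|m|}}\prod_j\dfrac{(b_j)_{m_j}}{m_j!}$. For $n=2$ it is $F_1$. Put $\beta=b_1+\dots+b_n$. The parameters are non-resonant if $a$, $c-a$, $c-\beta$ and all $b_j$ are non-integral.

\begin{lem}\label{lem:FD}
Let the parameters be rational, with $a-c\notin\N$. Then (c) holds if and only if, for every $k$ with $A\ge C$, we have $\sum B_j\le C$, and $\beta\ge c$ in case of equality.
\end{lem}

\begin{proof}
Put $\sigma=\sum\mu_j$ and $\zeta_j=\br{-\mu_j}$. Then $h_k(\mu)-h_k(0)=g_0+\sum g_j$, with the integers
\[
g_0=\br{a+\sigma}+\br{1-c-\sigma}-(A+1-C)\ge-1,\qquad g_j=\br{b_j+\mu_j}+\zeta_j-B_j\ge0 .
\]
We have $g_j=0$ if and only if either $\zeta_j<B_j$, or $\zeta_j=B_j$ and $\mu_j\le-b_j$.

Suppose that the sum is negative. Then all $g_j=0$ and $g_0=-1$. So $\zeta_0=\br{1-c-\sigma}$ satisfies $0\le\zeta_0\le A-C$. Not all of $\zeta_1,\dots,\zeta_n$ vanish, since otherwise $\mu\in\N^n=S$. From $\sum_{j\geq1}\zeta_j\equiv C+\zeta_0\in(0,1]$ we get
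\[
\sum B_j\ge\sum_{j\geq 1}\zeta_j\ge C+\zeta_0 .
\]
If $\sum B_j=C$, then $\zeta_0=0$ and $\zeta_j=B_j$ for $j\ge1$. This gives $1-c\le\sigma\le-\beta$, so $\beta<c$.

Conversely, let $A\ge C$. Then $g_0=-1$ at $\sigma=1-c$; if $A=C$, this uses $a-c\notin\N$. If $\sum B_j>C$, choose $\mu$ with $0<\zeta_j<B_j$ and $\sum_{j\ge1}\zeta_j=C$, and shift $\mu_1$ by an integer to get $\sigma=1-c$. If $\sum B_j=C$ and $\beta<c$, take $\mu_j=-b_j$ and lower $\mu_1$ by $c-1-\beta\in\N$. In both cases all $g_j=0$, so (c) fails.
\end{proof}

\begin{thm}\label{thm:FD}
For $n\ge2$, $F_D(a,\mathbf b,c)$ is algebraic if and only if all $b_j$ are rational and one of the following holds.
\begin{itemize}
\item[(1)] $a-c\in\N$.
\item[(2)] $a\in\Q\setminus\Z$, and $c$ and all $b_j$ are integers.
\item[(3)] $n=2$, $a,c\in\Z$, $b_1,b_2\notin\Z$, and $\beta-c\in\N$.
\item[(4)] The function is non-resonant and algebraic (so $n\le3$).
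\item[(5)] $\beta-c\in\N$, and $F_D(a,b_1,\dots,b_{n-1},c)$ is non-resonant and algebraic (so $n\le4$). For $n=2$ the latter condition means that $(a,b_1,c)$ is a Gauss triple.
\end{itemize}
\end{thm}

\begin{proof}
By (b), the $b_j$ are rational, and so are $a$ and $c$ unless $a-c\in\N$. If $a-c\in\N$, then $F_D$ is a polynomial in $\theta$ applied to $\prod(1-x_j)^{-b_j}$. So assume that $a-c\notin\N$ and that all parameters are rational. Condition (d) says that all $b_j$ are integers if $c\in\Z$ and $a\notin\Z$. In that case $A<C$ for all $k$, and we obtain (2).

If $a\in\Z$ or $a\equiv c$, then $A\ge C$ for all $k$. Add the inequalities of Lemma~\ref{lem:FD} for $k$ and $-k$. Each $j$ contributes $1$ to the left side, or $2$ if $b_j\in\Z$. The right side is $1$, or $2$ if $c\in\Z$. So the condition holds exactly in case (3).

There remains the case $a,c,c-a\notin\Z$. Then $A>C$ for some $k$, so the lemma forces all $b_j\notin\Z$. If $\beta\not\equiv c$, we are in case (4). If $\beta\equiv c$, the inequality $\sum B_j\le C$ can only hold with equality, and it is equivalent to $\sum_{j<n}B_j<C$. The lemma for $n$ and for $n-1$ variables now gives (5).
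\end{proof}

For $n=4$, case (5) consists of the tuples $(a,\mathbf b,c)\equiv\pm(\frac16,\frac56,\frac56,\frac56,\frac56,\frac13)$ with $\beta\ge c$. These two classes appear in \cite{Bod}, where they are set aside as reducible.

\subsection{The Appell $F_2$ and Lauricella $F_A$ functions}

The series $F_A(a,\mathbf b,\mathbf c)$ has coefficients $(a)_{|m|}\prod_j\dfrac{(b_j)_{m_j}}{(c_j)_{m_j}m_j!}$. For $n=2$ it is $F_2$. The parameters are non-resonant if all $b_j$, all $c_j-b_j$ and all $a-\sum_{j\in J}c_j$ are non-integral.

Call an index $j$ \emph{removable} if $b_j-c_j\in\N$, \emph{integral} if $b_j<c_j$ are integers, and \emph{essential} otherwise. Let $j$ be removable, and let $F'$ be the series with this index deleted, in the remaining variables $x'$. Then $F'=F_A|_{m_j=0}$, and $F_A$ is a polynomial in $\theta_j$ applied to $(1-x_j)^{-a}F'(x'/(1-x_j))$. So for rational $a$, deleting $j$ does not affect algebraicity.

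\begin{lem}\label{lem:FA}
Suppose that the parameters are rational and that no index is removable. Put $J_k=\{j\mid B_j\ge C_j\}$. Then (c) holds if and only if, for every $k$,
\[
A+\sum_{j\in J_k}(1-C_j)\le1,\qquad\text{and}\quad a+\sum_{j\in J_k}(1-c_j)>0\ \text{ in case of equality.}
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vertices}, we may take $\mu_j=1-c_j$ for $j$ in a subset $J$ of $\{j\mid c_j\ne1\}$, and $\mu_j=0$ otherwise. An index $j\in J$ contributes
\[
\br{b_j+1-c_j}+\br{c_j-1}-B_j-(1-C_j)
\]
to $h_k(\mu)-h_k(0)$. This equals $C_j-1$ if $j\in J_k$, and $C_j$ otherwise. Let $X$ be $A$ minus the sum of these contributions, and let $w=a+\sum_{j\in J}(1-c_j)$. Then $h_k(\mu)-h_k(0)=\br w-X$ is an integer. It is negative exactly when $X>1$, or $X=1$ and $w\le0$. The set $J=J_k$ maximizes $X$, and among the maximizing sets it minimizes $w$.
\end{proof}

Write $\|w\|$ for the distance from $w$ to $\Z$.

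\begin{lem}\label{lem:mean}
For $w\in\Q\setminus\Z$, the mean of $\|kw\|$ over $k$ is at least $\frac16$, with equality only if $w\equiv\pm\frac16$.
\end{lem}

\begin{proof}
Let $q$ be the denominator of $w$ and $q'$ its odd part. The sum $\sum_{j\bmod e}\|j/e\|$ equals $\frac e4$ for even $e$, and $\frac e4-\frac1{4e}$ for odd $e$. By M\"obius inversion, the mean is $\frac14$ if $4\mid q$, and $\frac14\pm\prod_{p\mid q'}(p-1)/(4q'\phi(q))$ otherwise. This exceeds $\frac16$ when $q'>3$. For $q=2,3,6$ the mean is $\frac12,\frac13,\frac16$.
\end{proof}

\begin{thm}\label{thm:FA}
Let $n\ge2$. Let $s$ be the number of essential indices, and let $\tau$ be the sum of $c_j-1$ over the integral indices. Then $F_A(a,\mathbf b,\mathbf c)$ is algebraic if and only if $a$ and all essential $b_j,c_j$ are rational and, for some numbering $1,\dots,s$ of the essential indices, one of the following holds.
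\begin{itemize}
\item[(1)] $a\in\Z$, $a>\tau$, and either $s=0$, or $s=1$ and $c_1\in\Z$.
\item[(2)] $a\notin\Z$ and $s=0$.
\item[(3)] $s=1$, and either $(a,b_1,c_1)$ is a Gauss triple, or $a\notin\Z$ and $a-c_1-\tau\in\N$.
\item[(4)] $s=2$, and one of the following holds:
\begin{itemize}
\item[(i)] $F_2(a,b_1,b_2,c_1,c_2)$ is non-resonant and algebraic;
\item[(ii)] $(a,b_1,c_1)$ and $(a,b_2,c_2)$ are Gauss triples, and $a-c_1-c_2+1-\tau\in\N$;
\item[(iii)] $(b_1,b_2,a)$ is a Gauss triple, and $a-c_1-\tau,\ a-c_2-\tau\in\N$;
\item[(iv)] $F_1(b_2,b_1,a-b_1,c_2)$ is non-resonant and algebraic, and $a-c_1-\tau\in\N$.
\end{itemize}
\item[(5)] $s=3$, $(a;b_1,b_2,b_3;c_1,c_2,c_3)\equiv\pm(\frac23;\frac56,\frac16,\frac16;\frac23,\frac13,\frac13)$, and both $a-c_1-\tau$ and $a-c_2-c_3+1-\tau$ lie in $\N$.
\end{itemize}
\end{thm}

\begin{proof}
The rationality conditions come from (b). Delete the removable indices. Condition (d) says that at most one essential $c_j$ is an integer, and that none is if $a\notin\Z$. The integral indices lie in every $J_k$. They contribute $0$ to the first sum of Lemma~\ref{lem:FA} and $-\tau$ to the second. Below, $J_k$ denotes only its essential part.

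Let $a\in\Z$, so that $A=1$. An essential $j$ with $c_j\notin\Z$ lies in $J_k$ or in $J_{-k}$, and violates the inequality. If there is no such $j$, equality always holds, and we obtain (1).

Now let $a\notin\Z$. The case $s=0$ gives (2). For $s=1$ the inequality reads $A\le C_1$ whenever $B_1\ge C_1$. If $a\not\equiv c_1$, this says that $(a,b_1,c_1)$ is a Gauss triple. If $a\equiv c_1$, it holds with equality. This gives (3).

For $s\ge2$, add the inequalities for $k$ and $-k$. We get $\sum_{j\le s}\varepsilon_j\le1$, where $\varepsilon_j=1$ if $b_j\in\Z$ or $b_j\equiv c_j$. Otherwise $j$ lies in exactly one of $J_k$ and $J_{-k}$, and $\varepsilon_j$ is the length of the arc of $\R/\Z$ between $0$ and $kc_j$ that contains $kb_j$. So only the second alternative occurs, and
\[
\varepsilon_j\ge\|kb_j\|+\|k(b_j-c_j)\| .
\]
By Lemma~\ref{lem:mean}, $s\le3$. If $s=3$, then $(b_j,c_j)\equiv\pm(\frac16,\frac13)$ for each $j$, and all the inequalities are equalities. Thus $A=1-|J_k|/3$, which gives (5).

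Let $s=2$. In the non-resonant case equality never occurs, so $\tau$ plays no role and we get (i).

Suppose that $a\equiv c_1+c_2$. Then $A$ does not lie between $C_1$ and $C_2$. The inequalities for $k$ and $-k$ therefore exclude $|J_k|=1$. For $J_k=\{1,2\}$ the inequality holds exactly when $A<C_1,C_2$, and it is then an equality. So we need $B_j>C_j\Leftrightarrow A<C_j$ for both $j$, together with the sign condition. This is (ii).

Suppose finally that $a\equiv c_1$. Then $J_k=\{1,2\}$ is impossible, so $|J_k|=1$ for all $k$. For $J_k=\{1\}$ equality holds, and we need $a-c_1-\tau\in\N$. What remains is that $B_1<A\le C_2$ whenever $B_2>C_2$, with $a-c_2-\tau\in\N$ if $A=C_2$. For $a\equiv c_2$ this is (iii). Otherwise it is (iv), by Lemma~\ref{lem:FD}, since $B_1+\{k(a-b_1)\}$ equals $A$ if $B_1<A$ and $A+1$ if $B_1>A$.
\end{proof}

\subsection{The Appell $F_3$ and Lauricella $F_B$ functions}

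The series $F_B(\mathbf a,\mathbf b,c)$ has coefficients $\dfrac1{(c)_{|m|}}\prod_j\dfrac{(a_j)_{m_j}(b_j)_{m_j}}{m_j!}$. For $n=2$ it is $F_3$. The parameters are non-resonant if all $a_j$, all $b_j$ and all $c-\sum u_j$ with $u_j\in\{a_j,b_j\}$ are non-integral.

\begin{lem}\label{lem:FB}
Let the parameters be rational. Given $k$, let $u_j$ be the one of $a_j,b_j$ with the smaller bracket, or the larger of the two if $A_j=B_j$. Then (c) holds if and only if, for every $k$, we have $\sum\min(A_j,B_j)\le C$, and $\sum u_j\ge c$ in case of equality.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:vertices} to the forms $-\ell_i$. It shows that we may take $\mu_j=-v_j$, where $\{v_j,v_j'\}=\{a_j,b_j\}$. Then
\[
h_k(\mu)-h_k(0)=\Big\langle1-c+\sum v_j\Big\rangle-X,\qquad X=1-C+\sum\big(\br{v_j'}-\br{v_j'-v_j}\big).
\]
The $j$th summand is $\br{v_j}$ if $v_j=u_j$, and $\br{v_j}-1$ otherwise. So $X$ is largest for $v=u$ and for no other choice. Conclude as in Lemma~\ref{lem:FA}.
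\end{proof}

\begin{thm}\label{thm:FB}
For $n\ge2$, $F_B(\mathbf a,\mathbf b,c)$ is algebraic if and only if all parameters are rational and, after interchanging $a_j$ and $b_j$ for some indices $j$, one of the following holds.
\begin{itemize}
\item[(1)] $n=2$, and the function is non-resonant and algebraic.
\item[(2)] $n=2$, $a_1+a_2-c\in\N$, and $F_1(a_1,b_1,b_2,c)$ is in case (4) or (5) of Theorem~\ref{thm:FD}.
\item[(3)] $n=2$, $a_1,a_2,c\in\Z$, $b_1,b_2\notin\Z$, and $b_1+b_2-c\in\N$.
\item[(4)] $n=3$, all $a_j\equiv\frac16$, all $b_j\equiv\frac56$, $c\equiv\frac12$, $\sum a_j\ge c$ and $\sum b_j\ge c$.
\end{itemize}
\end{thm}

\begin{proof}
Rationality is (b). Condition (d) says that, if $c\in\Z$, then each pair $a_j,b_j$ contains an integer. Add the inequalities of Lemma~\ref{lem:FB} for $k$ and $-k$. The right side becomes $2$ if $c\in\Z$, and $1$ otherwise. On the left, the index $j$ contributes the number of integers among $a_j,b_j$, if there are any. If there are none, it contributes
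\[
1-|A_j-B_j|\ge\|ka_j\|+\|kb_j\| .
\]

For $c\in\Z$ this leaves exactly case (3). For $c\notin\Z$, no $a_j$ or $b_j$ is an integer, and $n\le3$ by Lemma~\ref{lem:mean}. If $n=3$, then $\{A_j,B_j\}=\{\frac16,\frac56\}$ for all $j$, and equality holds throughout. This is (4).

Let $n=2$ with $c\notin\Z$, and suppose the parameters are resonant, say $a_1+a_2\equiv c$. Then $a_1\not\equiv c$. If $A_1>C$, then $A_2=1+C-A_1>C$. So for such $k$, Lemma~\ref{lem:FB} requires $B_1+B_2\le C$, with $b_1+b_2\ge c$ in case of equality. This is the condition of Lemma~\ref{lem:FD} for $F_1(a_1,b_1,b_2,c)$. Assume that it holds, and let $A_1<C$. The condition for $-k$ gives $B_1+B_2\ge1+C$. So $B_j>C>A_j$ for both $j$, and the minima add up to $A_1+A_2=C$. The only further requirement is $a_1+a_2\ge c$. This is (2).
\end{proof}

\subsection{The Appell $F_4$ and Lauricella $F_C$ functions}

The series $F_C(a,b,\mathbf c)$ has coefficients $(a)_{|m|}(b)_{|m|}\big/\prod_j(c_j)_{m_j}m_j!$. For $n=2$ it is $F_4$. For $J\subset\{1,\dots,n\}$ put $\sigma_J=\sum_{j\in J}(1-c_j)$.

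\begin{thm}\label{thm:FC}
For $n\ge2$, $F_C(a,b,\mathbf c)$ is algebraic if and only if all parameters are rational, there are at most as many integers among $c_1,\dots,c_n$ as among $a,b$, and for all $k$ and $J$
\[
\br{a+\sigma_J}_k+\br{b+\sigma_J}_k-\br a_k-\br b_k\ \ge\ \sum_{j\in J}\big(\br{1-c_j}_k-\br{c_j-1}_k\big).
\]
\end{thm}

\begin{proof}
The first two conditions are (b) and (d). By Lemma~\ref{lem:vertices}, (c) need only be checked at the points with $\mu_j=1-c_j$ for $j\in J$ and $\mu_j=0$ for $j\notin J$. There it is the displayed inequality.
\end{proof}

For example, if all parameters are positive integers, then $F_C$ is algebraic exactly when $n=2$ and $\max(a,b)\ge\max(c_1,c_2)$.

\end{document}
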